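# Circularity of rotating black holes in string-inspired gravity at finite spin and coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stationary axisymmetric black holes in dynamical Chern–Simons gravity and Einstein scalar Gauss–Bonnet gravity without expanding in the spin or the coupling. Integrating the non-circular field equations once, we obtain two exact equations that are linear in the twist scalars. They imply that, in either theory, every regular, non-extremal, asymptotically flat, real analytic black hole with a stationary axisymmetric scalar field is circular. The coupling function and the potential are arbitrary, and the solution need not be connected to general relativity. For the shift symmetric models we also prove that the scalar field is stationary. For solutions that are only smooth, circularity follows from an explicit inequality. The Gauss–Bonnet result needs no assumption on the horizon and extends to Horndeski gravity.

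## I. Introduction

In general relativity, an asymptotically flat, stationary and axisymmetric vacuum spacetime is circular: the planes orthogonal to its two Killing vectors are integrable [1]. This is what allows a rotating black hole metric to be written in block diagonal form. The proof uses the Einstein equations, and non-circular black holes do exist in some modified gravity theories [2–4].

Nakashi and Kimura [5] asked whether they exist in dynamical Chern–Simons (dCS) gravity or in shift symmetric Einstein scalar Gauss–Bonnet (ESGB) gravity. Allowing a time dependent scalar field, they found no regular non-circular solution up to second order in the spin and leading order in the coupling. Xie *et al.* [6] then proved circularity to all orders in the coupling for a wide class of effective theories, assuming that the scalar fields are stationary and axisymmetric.

The argument of [6] is an induction on a power series around general relativity. As its authors stress, it does not apply to other branches, such as spontaneously scalarized black holes [7]. It also cannot detect effects that are non-perturbative in the coupling, while the numerical solutions at finite coupling [8] assume circularity from the start. Bokulić and Smolić [9] extended the exact theorem to several theories with scalar and vector fields, and named non-minimal couplings of Horndeski type as a major obstacle. For minimally coupled scalar fields, exact restrictions on time dependence were obtained in [10].

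The aim of this paper is to treat exact solutions. As in [1], we find two quantities that are constant by the field equations and vanish on the axis. In general relativity they are the twist scalars themselves. Here their vanishing gives an algebraic system in ESGB gravity, and a system of ordinary differential equations along the level curves of the coupling function in dCS gravity. We show that for analytic black holes both systems have only the zero solution, however large the coupling is. For the two models of [5], the stationarity of the scalar field is derived as well. To our knowledge, these are the first non-perturbative circularity theorems for either theory.

In Sec. II we state the assumptions and derive the equations for the twist scalars. Section III deals with the time dependence of the scalar field. Sections IV and V treat dCS gravity and ESGB gravity, and Sec. VI collects the results and their limitations. Appendix A gives the boundary behavior of the twist scalars, Appendix B reduces the curvature invariants, and Appendix C covers Horndeski gravity. The signature is $(-+++)$, $\mathrm{vol}$ is the volume form with components $\epsilon_{\mu\nu\sigma\tau}$, and a vector and its dual one-form share a symbol.

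## II. Theories and reduction scheme

### A. dCS gravity and ESGB gravity

We treat both theories with the action

$$
S=\int d^4x\sqrt{-g}\Big[\kappa R+f(\varphi)\,\mathcal G+h(\varphi)\,\mathcal P-\tfrac12\mathcal K_{ij}(\varphi)\nabla\varphi^i\!\cdot\!\nabla\varphi^j-V(\varphi)\Big],\tag{1}
$$

where $\kappa=1/(16\pi)$ and

$$
\mathcal G=R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\sigma\tau}R^{\mu\nu\sigma\tau},\qquad
\mathcal P=\tfrac12\epsilon^{\sigma\tau\gamma\delta}R_{\nu\mu\sigma\tau}R^{\mu\nu}{}_{\gamma\delta}.
$$

The number of scalar fields and the functions $f,h,\mathcal K_{ij},V$ are arbitrary. By dCS gravity we mean $f=0$, and by ESGB gravity $h=0$.

A *linear model* has one canonical scalar field, $V=0$, and linear $f$ and $h$. The theories of [5] are the linear models with $h=\alpha\varphi/4$ and with $f=\alpha\varphi$.

### B. Stationary axisymmetric spacetimes

The spacetime is connected and oriented, and all fields are smooth. There are commuting Killing vectors $k=\partial_t$ and $m=\partial_\phi$, and $m$ generates rotations about a regular axis. We call a field *invariant* if both flows preserve it. We define

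$$
U=g(m,m),\qquad \Omega=-g(k,m)/U,\qquad n=k+\Omega m,\qquad Z=-g(n,n),
$$

and the twist scalars

$$
k\wedge m\wedge dk=-\omega_k\,\mathrm{vol},\qquad k\wedge m\wedge dm=-\omega_m\,\mathrm{vol},\qquad \omega_n=\omega_k+\Omega\,\omega_m .\tag{2}
$$

The spacetime is circular when $\omega_k=\omega_m=0$. Each result below says which of the following conditions it uses.

**(F) Asymptotic flatness.** There is a far region $r>r_0$ with coordinates $(t,x,y,z)$ in which $k=\partial_t$, $m=x\partial_y-y\partial_x$, and $\partial^j(g_{\mu\nu}-\eta_{\mu\nu})=O(r^{-1-j})$ for $j\le3$.

**(S) Invariant scalar fields.** The scalar fields are invariant. As $r\to\infty$ they tend to constants and have bounded first derivatives.

**(H) Regular black hole.** The exterior, with its future horizon, is $\mathbb R\times\Sigma$, where $k$ translates $\mathbb R$ and $\Sigma$ is compact apart from the far region. The space of orbits $\mathcal O$ is a connected surface bounded by the axis and the horizon. Each horizon component is a Killing horizon of some $\chi=k+\Omega_Hm$, with constant surface gravity $\kappa_H>0$. We have $U>0$ off the axis and $Z>0$ off the horizon.

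The inequality $Z>0$ says that observers of zero angular momentum exist everywhere outside the horizon. It allows ergoregions, and every subextremal Kerr black hole satisfies (H).

We call a solution *analytic* if the metric, the scalar fields, $f$ and $h$ are real analytic, including at the horizon. Killing vectors of an analytic metric are analytic. An analytic solution is therefore circular as soon as $\omega_k$ and $\omega_m$ vanish on one open set.

### C. Exact equations for the twist scalars

Let the scalar fields be invariant. Let $\mathcal D$ be a connected open set of orbits with $U,Z>0$ that borders a piece of the axis on which $Z>0$. Examples are the far region and the interior of $\mathcal O$. Over $\mathcal D$ we use the standard decomposition [11]

$$
ds^2=\lambda_{IJ}\theta^I\theta^J+\gamma_{ab}\,dx^adx^b,\qquad \theta^t=dt+\mathcal A^t,\quad\theta^\phi=d\phi+\mathcal A^\phi,\tag{3}
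$$

where $\lambda_{IJ}\theta^I\theta^J=-Z(\theta^t)^2+U(\theta^\phi-\Omega\theta^t)^2$ and the $\mathcal A^I$ are one-forms on $\mathcal D$.

The space of orbits carries the area form $\Theta=i_mi_k\mathrm{vol}$. For an invariant function $F$ we define $\dot F$ by

$$
2\,dF\wedge dh=\dot F\,\Theta .\tag{4}
$$

The dot is a derivative along the level curves of $h$. It satisfies $\dot h=0$, and $\int\dot F\,\Theta=0$ for compactly supported $F$.

Writing $d\mathcal A^I=b^I\Theta$, we find from (2) and (3) that

$$
A\equiv\frac{\omega_n}{U}=-Z^2b^t,\qquad B\equiv\frac{\omega_m}{Z}=U^2(b^\phi-\Omega b^t).\tag{5}
$$

Let $L$ be the Lagrangian in (1). Appendix B shows that, up to an exact form, the part of $L\,\Theta$ that depends on $\mathcal A^I$ is $\mathcal L\,\Theta$, with

$$
\mathcal L=\frac12\big(B\dot A-A\dot B\big)+\frac{PU}{2Z^2}A^2-\frac{QZ}{2U^2}B^2-\frac TZAB,\tag{6}
$$

$$
P=\kappa-2\nabla f\!\cdot\!\nabla\ln U-U\dot\Omega,\qquad
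Q=\kappa-2\nabla f\!\cdot\!\nabla\ln Z+2U\dot\Omega,\qquad
T=2\nabla f\!\cdot\!\nabla\Omega .\tag{7}
$$

No approximation is involved: the action is exactly quadratic in the twist scalars.

We vary $\mathcal A^I$ with compact support in $\mathcal D$. On a solution, $\delta(L\,\mathrm{vol})=d\tau$, where the three-form $\tau$ is built covariantly from invariant fields and is therefore invariant. Hence $\delta(L\,\Theta)=d(i_mi_k\tau)$, and $\delta\int\mathcal L\,\Theta=0$. By (5) and (6), this reads

$$
\int\big[(\Pi_n-\Omega\Pi_m)\,d\delta\mathcal A^t+\Pi_m\,d\delta\mathcal A^\phi\big]=0,
$$

where

$$
\Pi_n=Z^2\dot B-P\omega_n+T\omega_m,\qquad \Pi_m=U^2\dot A-Q\omega_m-\frac UZT\omega_n .
$$

Thus $\Pi_m$ and $\Pi_n-\Omega\Pi_m$ are constant on $\mathcal D$.

Near the axis, $P$, $Q$, $T$, $\Omega$, $A$ and $B/U^2$ are smooth, and the dot preserves smoothness (Appendix A). Both constants therefore vanish, and throughout $\mathcal D$

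$$
Z^2\dot B=P\omega_n-T\omega_m,\qquad U^2\dot A=Q\omega_m+\frac UZT\omega_n .\tag{8}
$$

In the derivative of the product $AB$, the terms containing $T$ cancel:

$$
\dot\Psi=\frac{P\,\omega_n^2}{UZ^2}+\frac{Q\,\omega_m^2}{U^2Z},\qquad \Psi\equiv AB=\frac{\omega_n\omega_m}{UZ}.\tag{9}
$$

## III. Time dependence of the scalar field

In this section we take a linear model and assume (F) and (H), but not (S). The field equations [5,12] are, in trace-reversed form,

$$
\Box\varphi=-f'\mathcal G-h'\mathcal P,\tag{10}
$$

$$
2\kappa R_{\mu\nu}=\nabla_\mu\varphi\nabla_\nu\varphi+S_{\mu\nu}{}^{\sigma\tau}\nabla_\sigma\nabla_\tau\varphi+S_{\mu\nu}{}^{\sigma}\nabla_\sigma\varphi .\tag{11}
$$

The tensors $S$ do not involve $\varphi$. The first is linear in the Riemann tensor, and the second is linear in its covariant derivative. We need nothing else about them.

As in [5], the scalar field is axisymmetric. Its time dependence is arbitrary, subject to the following bound.

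**(T)** $m(\varphi)=0$. Over each compact subset of $\mathcal O$, every derivative of $\varphi$ of order at least one, in coordinates adapted to $k$, is bounded uniformly in time. The first and second derivatives are bounded in the far region.

The field itself may grow, as it does for $\varphi=qt+\psi(r,\theta)$. We shall show that $u\equiv k(\varphi)=\chi(\varphi)$ vanishes.

### A. The time average

The right-hand side of (10) is invariant, so $\Box u=0$. In the far region, (11) gives

$$
\partial_\mu\varphi\,\partial_\nu\varphi=O(r^{-3})\tag{12}
$$

uniformly in time.

Average $u$ along the flow of $k$ over the times $[0,t_1]$. By (T) and the Arzelà–Ascoli theorem, these averages converge in $C^2$ on compact sets along some sequence $t_1\to\infty$. The limit $\bar u$ is invariant and obeys $\Box\bar u=0$. By (12), it tends to zero at infinity.

For $\delta>0$ put $w=\max(\bar u-\delta,0)$, which has compact support in $\mathcal O$. Then

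$$
\nabla\cdot(w^2\nabla\bar u)=2w\,\nabla\bar u\cdot\nabla\bar u .
$$

We integrate this over $[0,1]\times\Sigma$. The fluxes through the two slices cancel, and the flux through the horizon vanishes because $\chi(\bar u)=0$.

Since $\nabla\bar u$ is orthogonal to the timelike vector $n$, it is spacelike or zero. It follows that $w\nabla\bar u=0$, so $w^2$ is constant and hence zero. The same argument applies to $-\bar u$, and $\delta$ is arbitrary. Thus $\bar u=0$.

### B. The field equations on the horizon

In Gaussian null coordinates with $\chi=\partial_v$ and the horizon at $s=0$,

$$
g=2\,dv\,ds-s(2\kappa_H+sF)\,dv^2+2s\,p_i\,dv\,dy^i+q_{ij}\,dy^idy^j ,
$$

where $F,p_i,q_{ij}$ depend on $(s,y^i)$. We use the familiar boost weight argument [13]. With $\hat v=e^{\kappa_Hv}$ and $\hat s=se^{-\kappa_Hv}$, the metric becomes

$$
g=\frac2{\kappa_H}d\hat v\,d\hat s-\frac{\hat s^2F}{\kappa_H^2}d\hat v^2+\frac{2\hat s\,p_i}{\kappa_H}d\hat v\,dy^i+q_{ij}\,dy^idy^j .
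$$

It is smooth at $\hat v=0$ and invariant under $(\hat v,\hat s)\to(\mu\hat v,\hat s/\mu)$. We do not assume that $\varphi$ is regular at $\hat v=0$.

Give weight $+1$ to each lower $\hat v$ or upper $\hat s$ index, and weight $-1$ to each upper $\hat v$ or lower $\hat s$ index. On the horizon, a component $E$ of weight $j$ of a tensor built from the metric obeys $E(\hat v)=\mu^jE(\mu\hat v)$. Letting $\mu\to0$ shows that $E$ vanishes if $j>0$ and is independent of $\hat v$ if $j=0$.

Since $\hat v$ is an affine parameter, the $\hat v\hat v$ component of (11) on the horizon reduces to

$$
(\partial_{\hat v}\varphi)^2=\sigma\,\partial_{\hat v}^2\varphi,\qquad \sigma\equiv-S_{\hat v\hat v}{}^{\hat v\hat v},
$$

where $\sigma$ is constant along each generator. On a given generator, either $\partial_{\hat v}\varphi\equiv0$, or $\sigma\ne0$ and $\partial_{\hat v}\varphi=-\sigma/(\hat v+\mathrm{const})$. In the second case $u=\kappa_H\hat v\,\partial_{\hat v}\varphi$ tends to $-\kappa_H\sigma\neq0$ at late times, which contradicts $\bar u=0$. Hence $u=0$ on the horizon.

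Now suppose that $u=s^ju_j(v,y)+O(s^{j+1})$ with $j\ge1$. We have $g^{vv}=g^{vi}=0$, $g^{vs}=1$, $g^{si}=O(s)$ and $g^{ss}=2\kappa_Hs+O(s^2)$. The order $s^{j-1}$ of $\Box u=0$ is therefore

$$
\partial_vu_j+j\kappa_Hu_j=0 .
$$

A nonzero solution is unbounded as $v\to-\infty$, contrary to (T). By induction, $u$ vanishes to infinite order on the horizon, so an analytic $u$ vanishes everywhere. Finally, (12) shows that $\varphi$ tends to a constant at infinity.

**Result 1.** *In a linear model, an analytic solution satisfying (F), (H) and (T) has a time independent scalar field and satisfies (S).*

## IV. Rotating black holes in dCS gravity

### A. Smooth solutions

Assume (F), (H) and (S). The argument of this subsection allows any $f$ and $h$. By Appendix A, $\Psi$ is continuous on $\mathcal O$, vanishes on the axis and the horizon, and tends to zero at infinity.

Suppose that $PQ>0$ in the interior of $\mathcal O$. By (9), $\dot\Psi=0$ at a point then forces $\omega_n=\omega_m=0$, and hence $\Psi=0$, at that point.

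If $\Psi$ were not identically zero, it would have a nonzero extremum in the interior. There $d\Psi=0$ and so $\dot\Psi=0$, a contradiction. Thus $\Psi\equiv0$, and (9) shows that both twist scalars vanish.

**Result 2.** *A smooth solution of (1) satisfying (F), (H) and (S) is circular if $PQ>0$ in the interior of $\mathcal O$. In dCS gravity this condition is*

$$
-\kappa/2<U\dot\Omega<\kappa .\tag{13}
$$

To see the size of $U\dot\Omega$, take $h=\alpha\varphi/4$ and the slowly rotating solution of [14], for which at leading order

$$
\varphi=\frac{5\alpha a\cos\theta}{8Mr^2}\Big(1+\frac{2M}r+\frac{18M^2}{5r^2}\Big),\qquad \Omega=\frac{2Ma}{r^3}.\tag{14}
$$

With $\Theta=r^2\sin\theta\,dr\wedge d\theta$, we obtain at this order

$$
|U\dot\Omega|=\frac{15\alpha^2a^2\sin^2\theta}{8r^6}\Big(1+\frac{2M}r+\frac{18M^2}{5r^2}\Big)\le\frac{87}{1024}\,\kappa\,\varepsilon^2\zeta .
$$

Here $\varepsilon=a/M$ and $\zeta=\alpha^2/(\kappa M^4)$ are the small parameters of [5]. The regime studied there lies far inside (13).

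### B. Analytic solutions at arbitrary coupling

We now set $f=0$ and drop (13). The point is that (13) always holds near an extremum of $h$, and the level curves of $h$ cannot leave such a region.

If $h$ is constant, then $P=Q=\kappa$ and Result 2 applies. Otherwise $h$ has a maximum above, or a minimum below, its limit $h_\infty$. The two cases are treated alike, so suppose that $h_{\max}>h_\infty$. The set $K\subset\mathcal O$ on which $h=h_{\max}$ is compact and non-empty. At each of its points $U\dot\Omega=0$:

- In the interior of $\mathcal O$, we have $dh=0$.
- On the axis, including the poles of the horizon, $U=0$ and $\dot\Omega$ is finite.
- Elsewhere on the horizon, $dh$ annihilates the tangent to the boundary of $\mathcal O$, because $h$ is maximal. So does $d\Omega$, because $\Omega=\Omega_H$ on the horizon. Hence $d\Omega\wedge dh=0$.

For $h_0>h_\infty$ the sets $\{h\ge h_0\}$ are compact, and they shrink to $K$ as $h_0\to h_{\max}$. Since $U\dot\Omega$ is continuous on $\mathcal O$, we can fix $h_0\in(h_\infty,h_{\max})$ such that (13) holds on $\{h\ge h_0\}$.

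On this set consider $(h-h_0)\Psi$. It vanishes on the axis, on the horizon and where $h=h_0$. If it had a nonzero extremum, then $\dot h=0$ would give $(h-h_0)\dot\Psi=0$ there. By (9), $\Psi$ would vanish at that point, a contradiction.

Thus $\Psi=0$ on the non-empty open set $\{h>h_0\}$, and by (9) the twist scalars vanish there. For an analytic solution they then vanish everywhere.

**Result 3.** *In dCS gravity with any coupling function and any potential, every analytic solution satisfying (F), (H) and (S) is circular.*

If both couplings are present, the same proof works provided that $(\kappa-2\nabla f\cdot\nabla\ln U)(\kappa-2\nabla f\cdot\nabla\ln Z)>0$ on $K$.

### C. Horizons that are not Killing horizons

The horizon of a non-circular black hole need not be a Killing horizon [3]. We therefore add a local argument that uses neither (F) nor (H).

By a *pole* we mean a point of the axis where $k$ is null and nonzero, and where $g(k,k)$ has a nonzero derivative along the axis. Any horizon that meets the axis with nonzero surface gravity has such a point. Near a pole of an analytic solution, $(U,Z)$ are analytic coordinates on the space of orbits, and $A=\omega_n/U$ is analytic (Appendix A).

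Let $f=0$ and let the scalar fields be invariant. Equations (8) hold in the quadrant $U,Z>0$ near the pole. The second gives $\omega_m=U^2\dot A/Q$, and the first then becomes

$$
UZ\,\big(\dot A/Q\big)^{\displaystyle\cdot}+(2Z\dot U-U\dot Z)\,\dot A/Q=PA .
$$

Suppose that $A\not\equiv0$, and let $A_0$ be the lowest nonzero homogeneous term of its Taylor series in $(U,Z)$. At the pole $P=Q=\kappa$, so

$$
UZ\,Y^2A_0+(2Z\dot U_0-U\dot Z_0)\,YA_0=\kappa^2A_0,\qquad Y=\dot U_0\,\partial_U+\dot Z_0\,\partial_Z,
$$

where $\dot U_0$ and $\dot Z_0$ are the values at the pole.

Restrict this polynomial identity to $(U,Z)=(U_1,Z_1)+\tau(\dot U_0,\dot Z_0)$, with $A_0(U_1,Z_1)\ne0$. Then $A_0$ is a nonzero polynomial in $\tau$ of some degree $j$. The coefficient of $\tau^j$ gives $[j(j-1)+j]\,\dot U_0\dot Z_0=\kappa^2$, that is,

$$
\dot U_0\dot Z_0=\kappa^2/j^2\quad\text{for some integer } j\ge1 .\tag{15}
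$$

If (15) fails, then $A$ vanishes near the pole, and so does $\omega_m$.

**Result 4.** *An analytic solution of dCS gravity with invariant scalar fields is circular if it has one pole at which (15) fails.*

Writing $\Theta=\nu\,dU\wedge dZ$, we have $\dot U\dot Z=-4\,\partial_Uh\,\partial_Zh/\nu^2$. So (15) fails whenever $h$, restricted to $Z\geq0$, has a local extremum at the pole. The profile (14) is of this kind.

## V. Rotating black holes in ESGB gravity

For $h=0$ all dotted quantities vanish, and (8) becomes the algebraic system

$$
P\omega_n-T\omega_m=0,\qquad \frac UZT\omega_n+Q\omega_m=0 .
$$

Its determinant is

$$
D=PQ+\frac UZT^2 .\tag{16}
$$

To interpret $D$, consider the tensor

$$
C_{\mu\nu}=\kappa g_{\mu\nu}-4\nabla_\mu\nabla_\nu f .\tag{17}
$$

Up to normalization, this is the effective metric that governs one graviton polarization [15]. By Appendix B,

$$
C(m,m)=UP,\qquad C(n,n)=-ZQ,\qquad C(m,n)=UT .\tag{18}
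$$

Hence $-UZD$ is the determinant of $C$ on the plane spanned by $k$ and $m$. The twist scalars can be nonzero only where the effective metric degenerates on that plane.

Now assume (F) and (S), and take for $\mathcal D$ the far region. In its open subset $x^2+y^2>r^2/4$, both $\nabla\ln U$ and $\nabla\ln Z$ tend to zero, while $\nabla f$ is bounded. There $P,Q\to\kappa$, so $D>0$ at large $r$. The twist scalars thus vanish on an open set.

**Result 5.** *In ESGB gravity with any coupling function and any potential, a smooth solution with invariant scalar fields has vanishing twist scalars at every point of $\mathcal D$ where $D\neq0$. Every analytic solution satisfying (F) and (S) is circular.*

Condition (H) was not used. Result 5 therefore covers extremal black holes, horizons not assumed to be Killing horizons, and horizonless solutions. Appendix C extends it to Horndeski gravity.

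## VI. Summary and discussion

We have reduced the non-circular field equations of the action (1) to the exact system (8). Results 1, 3 and 5 together give the following answer to the question of [5].

> *In dCS gravity with $h=\alpha\varphi/4$ and in ESGB gravity with $f=\alpha\varphi$, both with a canonical massless scalar field, let an analytic stationary axisymmetric black hole satisfy (F), (H) and (T). Then its scalar field is time independent and its metric is circular, whatever its spin and whatever the value of $\alpha$.*

For invariant scalar fields, circularity holds for every coupling function and potential. This includes the scalarized branches that are excluded in [6]. The perturbative statement of [6] for these theories also follows from (8) by induction, because every term other than $\kappa\omega_n$ and $\kappa\omega_m$ carries a power of the coupling.

Analyticity is an assumption, and we have not addressed the existence of solutions. For smooth solutions we have shown only that non-circularity requires the curvature couplings to compete with the Einstein term, so that $PQ\le0$ somewhere. Whether smooth non-circular solutions exist in that regime is open. Also open are extremal dCS black holes, dCS black holes that violate (H) and satisfy (15) at every pole, and time dependent scalar fields outside the setting of Result 1.

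## Appendix A: Behavior at the axis, the horizon and infinity

**Axis.** Choose local coordinates $(t,x,y,z)$ with $k=\partial_t$ and $m=x\partial_y-y\partial_x$, and put $\varpi^2=x^2+y^2$. A smooth (analytic) invariant function is a smooth (analytic) function of $(\varpi^2,z)$. Both $U/\varpi^2$ and $\Theta/(d\varpi^2\wedge dz)$ are smooth and nonzero.

It follows that the dot preserves smoothness, and that an invariant function vanishing on the axis is divisible by $U$. This applies to $g(k,m)$, $\nabla f\cdot\nabla U$ and the twist scalars. Hence $\Omega$, $Z$, $A$, $P$ and $T$ are smooth, and so is $Q$ where $Z\ne0$. At a pole $\partial_zZ\neq0$, so $(U,Z)$ are coordinates there.

The invariant functions $g(k,\varpi\partial_\varpi)$ and $g(m,\partial_z)$ are $O(\varpi^2)$. The function $g(m,\varpi\partial_\varpi)$ is $O(\varpi^4)$, because at the axis the metric on the $xy$ plane is rotation invariant. In the coordinates $x^a=(\varpi^2,z)$, therefore, $g_{ta}$ and $g_{\phi a}/U$ are smooth.

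Since $\lambda^{-1}=-n\otimes n/Z+m\otimes m/U$, the components $\mathcal A^I_a=\lambda^{IJ}g_{Ja}$ are smooth where $Z>0$. So are the $b^I$, and (5) shows that $B/U^2$ is smooth.

**Horizon.** Assume (H). On the horizon $g(\chi,m)=0$, so $\Omega=\Omega_H$. Hence

$$
Z=-g(\chi,\chi)+U(\Omega-\Omega_H)^2
$$

has a simple zero. Since $\nabla Z\propto\chi$ there, $\nabla f\cdot\nabla Z$ vanishes on the horizon, and $Q$ is smooth.

Off the axis, let $e$ be a spacelike tangent to the horizon that is orthogonal to $m$. The one-forms $\chi$ and $m$ annihilate both vectors $\chi$ and $e$. For $\xi=\chi$ or $\xi=m$, the form $k\wedge m\wedge d\xi=\chi\wedge m\wedge d\xi$ is therefore proportional to

$$
d\xi(\chi,e)=-e\big(g(\chi,\xi)\big)=0 ,
$$

where we used that the Lie derivative of $\xi$ along $\chi$ vanishes.

Both twist scalars thus vanish on the horizon as well as on the axis, so both are divisible by $UZ$. Hence $\Psi$ is $UZ$ times a smooth function on $\mathcal O$.

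**Infinity.** Assume (F). Then $\omega_k=O(\varpi/r^2)$. Since $m\wedge dm=0$ in flat space, $\omega_m=O(\varpi/r)$. The components $g_{tx}$ and $g_{ty}$ vanish on the axis, so they are $O(\varpi/r^2)$ and $\Omega=O(r^{-2})$. With $U/\varpi^2\to1$ and $Z\to1$, we obtain $\Psi=O(r^{-3})$.

## Appendix B: Reduction of the curvature invariants

### 1. Contraction with the Killing vectors

Let $\mathsf R$ be the curvature two-form. The forms $\mathcal G\,\mathrm{vol}$ and $\mathcal P\,\mathrm{vol}$ equal $\langle\mathsf R\wedge\mathsf R\rangle$ for the invariant symmetric pairings

$$
\langle N,N'\rangle_{\mathcal G}=\epsilon^{\mu\nu\sigma\tau}N_{\mu\nu}N'_{\sigma\tau},\qquad\langle N,N'\rangle_{\mathcal P}=2N^{\mu\nu}N'_{\mu\nu},
$$

respectively. We use the calculus of Kostant and Bott [16]. Put $\xi_I=(k,m)$, and let $N_I$ be the endomorphism $X\mapsto\nabla_X\xi_I$. For commuting Killing vectors,

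$$
\nabla N_I=-i_{\xi_I}\mathsf R,\qquad \mathsf R(k,m)=[N_t,N_\phi].
$$

These give

$$
i_mi_k\langle\mathsf R\wedge\mathsf R\rangle=2\langle[N_t,N_\phi],\mathsf R\rangle-2\langle\nabla N_t\wedge\nabla N_\phi\rangle=-2\,d\langle N_t,\nabla N_\phi\rangle=-d\beta .
$$

Here $\beta=e^{IJ}\langle N_I,\nabla N_J\rangle$, with $e^{IJ}$ antisymmetric and $e^{t\phi}=1$. The form $\beta$ is invariant and annihilates $k$ and $m$, so it is a one-form on $\mathcal D$. Up to an exact form, the two couplings contribute $df\wedge\beta_{\mathcal G}+dh\wedge\beta_{\mathcal P}$ to $L\,\Theta$.

### 2. Components

Let $\epsilon_{ab}$ and $D_a$ be the area form and the connection of $\gamma_{ab}$. Put $\rho=\sqrt{UZ}$, so that $\Theta=\rho\,\epsilon$. Define $c^I=\rho b^I$ and $\Lambda_{aIJ}=\frac12\partial_a\lambda_{IJ}$, and move the indices $I,J,\dots$ with $\lambda$. Then $(\omega_k,\omega_m)=\rho\,(c_t,c_\phi)$.

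In the frame $E_a=\partial_a-\mathcal A_a^I\xi_I$, the Koszul formula gives

$$
\nabla_{\xi_I}\xi_J=-\Lambda^a{}_{IJ}E_a,\qquad
\nabla_a\xi_I=\Lambda_{aI}{}^J\xi_J+\tfrac12c_I\epsilon_a{}^bE_b,\qquad
\nabla_aE_b=D_aE_b-\tfrac12\epsilon_{ab}c^I\xi_I .
$$

The overall sign of $N_I$ drops out of $\beta$, so we may use the components $N_{I\mu\nu}=\nabla_\mu\xi_{I\nu}$. They are

$$
N_{Ibc}=\tfrac12c_I\epsilon_{bc},\qquad N_{IbL}=\Lambda_{bIL},\qquad N_{IKL}=0 .
$$

Their covariant derivatives are

$$
\begin{aligned}
(\nabla_aN_J)_{bc}&=\tfrac12\epsilon_{bc}\big(\partial_ac_J+\Lambda_{aJL}c^L\big),\\
(\nabla_aN_J)_{bL}&=D_a\Lambda_{bJL}-\Lambda_{aL}{}^K\Lambda_{bJK}-\tfrac14c_Jc_L\gamma_{ab},\\
(\nabla_aN_J)_{KL}&=-\tfrac12\epsilon_a{}^b\big(c_K\Lambda_{bJL}-c_L\Lambda_{bJK}\big).
\end{aligned}
$$

We write $\simeq$ for equality up to terms independent of $\mathcal A^I$. The kinetic and potential terms in (1) are $\simeq0$. We also set

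$$
c_n=c_t+\Omega c_\phi=A\sqrt{U/Z},\qquad c_m=c_\phi=B\sqrt{Z/U},\qquad W=c_Ie^{IJ}\xi_J=c_nm-c_mn .
$$

### 3. Einstein and Gauss–Bonnet terms

The Kaluza–Klein formula for the scalar curvature gives $R\simeq-\frac12c_Ic^I=g(W,W)/(2\rho^2)$. Using $\epsilon^{KLbc}=-e^{KL}\epsilon^{bc}/\rho$, we find

$$
(\beta_{\mathcal G})_a\simeq\frac1\rho\,\epsilon_a{}^be^{IJ}e^{KL}\big(c_Ic_K\Lambda_{bJL}+c_Jc_L\Lambda_{bIK}\big)=\frac2\rho\,\epsilon_a{}^b\Lambda_{bIJ}W^IW^J .
$$

Since $\nabla\nabla f(\xi_I,\xi_J)=\Lambda^a{}_{IJ}\partial_af$, this gives $df\wedge\beta_{\mathcal G}\simeq-2\rho^{-2}\,\nabla\nabla f(W,W)\,\Theta$. The two terms together contribute

$$
\mathcal L_{\mathcal G}=\frac{C(W,W)}{2UZ},\tag{B1}
$$

with $C$ as in (17).

The derivative of $\lambda$ has components $d\lambda(m,m)=dU$, $d\lambda(n,n)=-dZ$ and $d\lambda(m,n)=-U\,d\Omega$. These give (18), and (B1) becomes (6) with $h=0$.

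### 4. Chern–Simons term

The components above give

$$
\beta_{\mathcal P}\simeq e^{IJ}c_I\big(dc_J+c^Ld\lambda_{JL}\big).
$$

With $c^L\xi_L=-c_nn/Z+c_mm/U$, the two parts are

$$
\begin{aligned}
e^{IJ}c_I\,dc_J&=c_n\,dc_m-c_m\,dc_n+c_m^2\,d\Omega,\\
e^{IJ}c_Ic^Ld\lambda_{JL}&=c_nc_m\,d\ln(U/Z)+\big(c_m^2+Uc_n^2/Z\big)\,d\Omega .
\end{aligned}
$$

Their sum is

$$
\beta_{\mathcal P}\simeq A\,dB-B\,dA+\Big(\frac{U^2}{Z^2}A^2+\frac{2Z}UB^2\Big)d\Omega .
$$

By (4), $dh\wedge dF=-\frac12\dot F\,\Theta$. Thus $dh\wedge\beta_{\mathcal P}$ supplies exactly the dotted terms in (6) and (7).

## Appendix C: Horndeski gravity

With $X=-\frac12\nabla\varphi\cdot\nabla\varphi$ and $\varphi_{\mu\nu}=\nabla_\mu\nabla_\nu\varphi$, the Horndeski Lagrangian is [17]

$$
L=G_2-G_3\Box\varphi+G_4R+2G_{4X}\,e_2+G_5\,G^{\mu\nu}\varphi_{\mu\nu}-G_{5X}\,e_3 .
$$

Here the $G_i(\varphi,X)$ are smooth, $G^{\mu\nu}$ is the Einstein tensor, and $e_j$ is the $j$th elementary symmetric polynomial of $\varphi^\mu{}_\nu$.

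For an invariant scalar field, the only components of $\varphi_{\mu\nu}$ that involve $\mathcal A^I$ are $\varphi_{aI}=-\frac12c_I\epsilon_a{}^b\partial_b\varphi$. Put

$$
c^2=c_Ic^I,\qquad H=c^2\varphi^I{}_I-c^Ic^J\varphi_{IJ}=-\rho^{-2}W^IW^J\varphi_{IJ}.
$$

Expanding the symmetric polynomials gives

$$
e_2\simeq\tfrac12Xc^2,\qquad e_3\simeq\tfrac12XH+\tfrac14c^2\,\nabla X\cdot\nabla\varphi .
$$

The Kaluza–Klein Ricci tensor has $R_{ab}\simeq-\frac12c^2\gamma_{ab}$, $R_{IJ}\simeq\frac12c_Ic_J$ and $R_{aI}=\epsilon_a{}^b\partial_b(\rho c_I)/(2\rho)$. Therefore

$$
G^{\mu\nu}\varphi_{\mu\nu}\simeq-\tfrac14\nabla\cdot(c^2\nabla\varphi).
$$

After an integration by parts, the terms in $\nabla X\cdot\nabla\varphi$ cancel. What remains is (B1) with

$$
C_{\mu\nu}=(G_4-2XG_{4X}+XG_{5\varphi})\,g_{\mu\nu}+XG_{5X}\,\varphi_{\mu\nu}.\tag{C1}
$$

As a check, the coupling $f=\alpha\varphi$ corresponds to $G_4=\kappa$ and $G_5=-4\alpha\ln|X|$ [17]. Then (C1) reproduces (17), which was derived by a different method.

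Define $P$, $Q$ and $T$ by (18). They are smooth at the axis, so the derivation of (8) and (16) is unchanged. If $\partial\varphi\to0$ at infinity, then $P,Q\to G_4(\varphi_\infty,0)$ in the far open set used in Sec. V. Hence Result 5 holds in Horndeski gravity, provided that $\partial\varphi\to0$ at infinity and $G_4(\varphi_\infty,0)\neq0$.
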